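\documentclass{amsart}
\numberwithin{equation}{section}
\begin{document}

\title{Deficient values of entire functions of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all rates of growth that an entire function with a finite
deficient value can have, and prove Arakelyan's theorem for each of them.
Up to a constant factor, the possible size of the deficiencies depends
only on whether the characteristic varies rapidly. A problem of Hayman
is answered in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an entire function, $T(r,f)$ its characteristic, and
$\delta(a,f)$ the deficiency of a value $a$; see \cite{GO,H}.
Fuchs and Hayman \cite[p.~80]{H} showed that, when growth is
unrestricted, the defect relation is the only constraint on the
deficiencies. At the other extreme, functions of lower order at most
$1/2$ have no finite deficient values \cite{EF}. For every order
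$\rho>1/2$ there may be infinitely many, by Arakelyan's theorem \cite{A}
(see also \cite{E1}). For finite order, Lewis and Wu \cite{LW},
improving Weitsman's exponent $1/3$ \cite{W}, proved that
\begin{equation}\label{LW}
\sum_a\delta(a,f)^{1/3-\epsilon_0}<\infty
\end{equation}
with an absolute constant $\epsilon_0>0$. Eremenko \cite{E2} disproved a
conjecture of Arakelyan by an example with $\delta(a_n,f)\geq C^{-n}$.

The order is a crude measure of growth. Here we ask what deficiencies
are possible when the characteristic itself is prescribed. Let $\Phi(x)$
be any positive convex function increasing to infinity. We say that $f$
has {\em growth} $\Phi$ if $T(e^x,f)\asymp\Phi(x)$, that is, if the
ratio lies between two positive constants for all large $x$. Consider
two conditions.

\smallskip
(I) There are $\rho>1/2$ and $c>0$ such that
$\Phi(y)\geq ce^{\rho(y-x)}\Phi(x)$ for all large $x$ and all $y\geq x$.

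(II) There are $\gamma\in(0,1)$ and a convex function $\Phi_0$ such that
$\Phi^\gamma\asymp\Phi_0$.
\smallskip

\noindent
Call $\Phi$ {\em rapid} if $\Phi(x+h)/\Phi(x)\to\infty$ for every $h>0$.
Fix distinct complex numbers $a_n$ and numbers $\delta_n\geq0$, not all
zero. We compare the following statements.

\smallskip
{\bf A.} Some entire function $f$ of growth $\Phi$ satisfies
$\delta(a_n,f)\geq c\delta_n$ for all $n$, with a constant $c>0$.

{\bf B.} There are a bounded subharmonic function $u$ in an open
rectangle $\Omega$, a closed rectangle $R=I\times J\subset\Omega$, and
disjoint unions $E_n$ of components of $\{u<0\}$, such that
$$\int_{\{y\in J:\ x+iy\in E_n\}}u(x+iy)\,dy\leq-\delta_n,
\qquad x\in I,\quad n\geq1.$$

\noindent
Statement {\bf B} is a local form of the problem of potential theory in
\cite{E2}. It involves neither $\Phi$ nor the points $a_n$.

\medskip\noindent
{\bf Theorem.} {\em
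{\rm(a)} If {\rm(I)} or {\rm(II)} fails, no entire function of growth
$\Phi$ has a finite deficient value.

{\rm(b)} If {\rm(I)} and {\rm(II)} hold and $\Phi$ is not rapid, then
{\bf A} is equivalent to {\bf B}.

{\rm(c)} If {\rm(I)} and {\rm(II)} hold and $\Phi$ is rapid, then
{\bf A} is equivalent to $\sum\delta_n<\infty$.}
\medskip

No regularity or upper bound is assumed for $\Phi$, and there are no
exceptional radii. The case $\Phi=e^{\rho x}$ of (b) corresponds to the
equivalence stated in \cite{E2}. Functions of finite order are not of
rapid growth, so {\bf B} describes exactly the sequences dominated, up
to a constant, by the deficiencies of an entire function of finite
order. In particular the sequence $C^{-n}$ of \cite{E2} satisfies
{\bf B}. We note three consequences.

1. {\em If some entire function of growth $\Phi$ has one finite
deficient value, then another one of the same growth has all points of
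any given countable set as deficient values.} This happens exactly when
(I) and (II) hold.

2. {\em The estimate \eqref{LW} holds whenever
$\liminf T(Kr,f)/T(r,f)<\infty$ for some $K>1$.} This follows by
applying (b) to the growth of $f$ and then to $e^x$. Infinite lower
order is allowed. By (c), the estimate holds for no other growth that
admits a finite deficient value.

3. Problem 1.10 of Hayman's collection asks whether $T(Kr,f)/T(r,f)$
must be bounded for a meromorphic function of finite order with more than
two deficient values. No progress on it is reported in \cite{HL}; the
variant with one finite deficient value was refuted by Kotman
\cite[Update 1.11]{HL}. {\em The answer is negative, even for entire
functions with infinitely many deficient values whose order and lower
order equal any given $\rho>1/2$.} Indeed, put
$$\phi_\rho(x)=e^{\rho x}+\sum_{j\geq1}j!\,
\bigl(e^{\rho x}-e^{\rho2^j}\bigr)^+ .$$
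This function is convex, $e^{-\rho x}\phi_\rho(x)$ is nondecreasing,
$\log\phi_\rho(x)\sim\rho x$, and
\begin{equation}\label{kink}
\phi_\rho(2^j+s)\big/\bigl(j!\,e^{\rho2^j}\bigr)\to e^{\rho s}-1,
\qquad j\to\infty,\quad s\geq0.
\end{equation}
So $\Phi=\phi_{\rho/2}^2$ satisfies (I) and (II), while
$\Phi(2^j+s)/\Phi(2^j)\to\infty$ for each $s>0$.

In contrast, $\phi_\rho$ itself satisfies (I) but not (II), since (II)
and \eqref{kink} would give $s^\gamma=O(s)$ as $s\to0$. Thus two rates
of growth with the same order and lower order can lie on opposite sides
of the theorem.

{\em Remark}. We do not give a numerical criterion for {\bf B}, and we
prescribe deficiencies only from below, up to a constant. The necessity
of (I) is essentially classical \cite{EF,DS}. Condition (II) appears to
be new. The passage to subharmonic limits in \S2 follows \cite{AB,E2}.
The staggered discs in \S4 are suggested by the staggered squares of
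\cite{E2}. Creating logarithmic poles in the weight of H\"ormander's
estimate is a standard device in interpolation; see \cite{BO}.

We write $z=e^w$, $w=x+i\theta$. The letters $c,C$ denote positive
constants that may change from line to line.

\section{The necessary conditions}

Let $\delta(a,f)>0$ with $a$ finite, and put $u(w)=\log|f(e^w)-a|$.
Let $T(x)$ be the mean of $u^+$ over $\theta$. It is convex, and
$T(x)=T(e^x,f)+O(1)$. With norms taken with respect to $d\theta/2\pi$,
the first main theorem and the Poisson--Jensen formula give, for large
$x$,
\begin{equation}\label{basic}
cT(x)\leq\|u^-(x+i\,\cdot)\|_1\leq2T(x),\qquad
\|u(x+i\,\cdot)\|_2\leq CT(x+1).
\end{equation}

\subsection*{Condition (I)}
Put $y(x)=\|u^+(x+i\,\cdot)\|_2$, so that $T(x)\leq y(x)\leq CT(x+1)$.
Let $\Theta(x)$ be the measure of $\{\theta\in[0,2\pi]:u>0\}$. By
\eqref{basic} and the Schwarz inequality,
$$\Theta(x)\leq2\pi-c\,\bigl(T(x)/T(x+1)\bigr)^2 .$$
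The function $y$ is convex and nondecreasing. Carleman's inequality
\cite[Chapter 8]{H2} states that $y''\geq(\pi/\Theta)^2y$. In particular
$y''\geq y/4$, and hence $\liminf y'/y\geq1/2$.

Fix a large $K$. If $T(x+3)\geq KT(x+1)$, then $y(x+3)\geq e^3y(x)$.
Otherwise $\pi/\Theta\geq\kappa$ on $[x+1,x+2]$, with a constant
$\kappa>1/2$. Compare $y$ on $[x,x+3]$ with the solution of $Y''=qY$
having the same initial data, where $q=\kappa^2$ on the middle third and
$q=1/4$ elsewhere. For initial data $(1,1/2)$ the final value of $Y$ is
a constant greater than $e^{3/2}$. So in both cases
$y(x+3)\geq e^{3\rho}y(x)$ for large $x$, with a fixed $\rho>1/2$.
This gives (I).

\subsection*{Condition (II)}
Define $x_k$ by $T(x_k)=2^k$, and put $\ell_k=x_{k+1}-x_k$ and
$s_k=2^k/\ell_k$. The $s_k$ are nondecreasing by convexity, and the
$\ell_k$ are bounded by (I). We claim that for some $m\geq2$
\begin{equation}\label{doubling}
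s_{k+m}\geq2s_k\quad\text{for all large }k.
\end{equation}
This suffices. Indeed, take $\gamma=1-1/m$ and
$\tilde s_k=2^{\gamma k}/\ell_k$. Then $\tilde s_j\leq2\tilde s_k$ for
$k_0\leq j\leq k$. A convex function with slope
$\max_{k_0\leq j\leq k}\tilde s_j$ on $[x_k,x_{k+1}]$ is therefore
comparable to $T^\gamma$.

Suppose that \eqref{doubling} fails for every $m$. Taking $m=n^2$, we
find $j\geq n$ with $s_{j+n}\leq2^{1/n}s_j$. The numbers
$h=x_{j+n}-x_j\leq2\ell_{j+n}$ are bounded. The convex functions
$T_n(s)=2^{-j-n}T(x_j+hs)$ tend to $s^+$ on $[-1,1]$. So there are
$\epsilon_n\to0$ for which the mass of $T_n''$ on
$(\epsilon_n,1-\epsilon_n)$ tends to zero.

In the square $S=(-1,1)^2$ consider the subharmonic functions
$$v_\theta(w)=2^{-j-n}u(x_j+i\theta+hw).$$
The mean of $v_\theta^+(w)$ over $\theta$ is $T_n(\Re w)$. Let
$S'=[\frac14,\frac12]^2$, and set
$$\alpha=\int_{S'}v_\theta^-,\qquad \beta=\int_S|v_\theta|,$$
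$$\lambda=\int_{S\cap\{\Re w<0\}}|v_\theta|
+\Delta v_\theta^+\bigl(S\cap\{\epsilon_n<\Re w<1-\epsilon_n\}\bigr).$$
By \eqref{basic}, the means of $\alpha,\beta,\lambda$ over $\theta$ are
respectively at least $c$, at most $C$, and at most some $\eta_n$, where
$0<\eta_n\to0$. Hence $1+\beta+\lambda/\eta_n\leq C\alpha$ for some
$\theta=\theta_n$.

A subsequence of the functions $v_{\theta_n}/\alpha$ converges in
$L^1_{\rm loc}(S)$ to a subharmonic function $v$. It vanishes in the
left half of $S$, the function $v^+$ is harmonic in the right half, and
$\int_{S'}v^-=1$. A nonnegative harmonic function with a zero vanishes
identically, so $v\leq0$ in $S$. The maximum principle now gives
$v\equiv0$, a contradiction. Part (a) is proved.

\subsection*{Statement B}
Suppose that $T$ is not rapid. Then $T(\xi_k+h)\leq CT(\xi_k)$ for some
$h>0$ and some $\xi_k\to\infty$. Put $f_k(w)=f(e^{\xi_k+w})$. In the
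strip $0<\Re w<h$ the functions
$$\log|f_k'|/T(\xi_k),\qquad \log|f_k-a_n|/T(\xi_k)$$
are locally uniformly bounded above. Along a subsequence they converge
in $L^1_{\rm loc}$ to subharmonic functions $v$ and $v_n$, and then also
in $L^1$ on each vertical segment (compare \cite{AB}). Here
$v_n\not\equiv-\infty$ by Jensen's formula. Also $v\not\equiv-\infty$.
Otherwise $f_k'\to0$ locally uniformly; since $|f_k-a|<1$ somewhere on
the line $\Re w=h/2$, the periodic functions $f_k$ would be uniformly
bounded on that line, contrary to $T\to\infty$.

Hartogs' lemma and Cauchy's estimate give $v\leq v_n$. On a component of
$\{v<0\}$ we have $f_k'\to0$ locally uniformly. If the component meets
$\{v_n<0\}$, then $f_k\to a_n$ throughout it. Let $E_n$ be the union of
such components. These sets are disjoint, and for $0<x<h$
$$\int_{\{\theta\in[0,2\pi]:\ x+i\theta\in E_n\}}|v|\,d\theta
\geq\int_0^{2\pi}v_n^-\,d\theta\geq2\pi\delta(a_n,f).$$

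It remains to make $v$ bounded. Take $R=[h/3,2h/3]\times[0,2\pi]$. On
$R$, the function $v$ is the logarithmic potential of a finite measure
plus a bounded function. If $b$ is an endpoint of a segment, the mean of
$\log|w-\zeta|$ over the segment is at least $\log|b-\zeta|-3$, for all
$\zeta$. A component of $\{v<-1\}$ in a vertical section of $R$ either
is the whole section or has an endpoint $b$ with $v(b)\geq-1$. In both
cases the mean of $|v|$ over it is at most $C$. So replacing $v$ by
$\max(v,-1)$ decreases the integrals above by a bounded factor only.

Thus {\bf A} implies {\bf B} in (b). In (c), the necessity of
$\sum\delta_n<\infty$ is the defect relation.

\section{The polynomials}

We now turn each of the two conditions on $\{\delta_n\}$ into a family
of polynomials. We use the Bernstein--Walsh theorem and Bernstein's
lemma \cite{R} in the following form.

\smallskip
(W) Let $K$ be a compact set with nonempty interior and connected
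complement, and $O$ a neighborhood of $K$. There is $C\geq1$ with this
property. If $t\geq1$ and $g$ is holomorphic in $O$ with $|g|\leq e^t$,
then some polynomial $p$ satisfies $|p-g|\leq e^{-t}$ on $K$ and
$|p(\xi)|\leq(2+|\xi|)^{Ct}$ in the plane.
\smallskip

We also use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}. If $\varphi$
is subharmonic in a plane domain, the equation $\bar\partial v=\alpha$
has a solution with
\begin{equation}\label{Ho}
\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}\leq\int|\alpha|^2e^{-\varphi},
\end{equation}
provided that the right side is finite.

\medskip\noindent
{\bf Lemma 1.} {\em Assume {\bf B}, and let $X>0$ and $0<\sigma<1$.
There are $c>0$ and polynomials $p_t$, defined for large $t$, such that
$|p_t(\xi)|\leq(2+|\xi|)^t$ and, for each $n$,
$$\int_\Gamma\log^+\frac1{|p_t(\xi)-a_n|+e^{-t}}\,d\arg\xi
\geq(c\delta_n-o(1))\,t,\qquad t\to\infty,$$
uniformly over arcs $\Gamma$ of angle $\sigma$ on the circles $|\xi|=r$,
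$1\leq r\leq e^X$.}
\medskip

{\em Proof.} Multiplying $u$ and the $\delta_n$ by a constant, assume
$|u|\leq1$. Choose open rectangles with
$R\subset\Omega_2$, $\overline{\Omega_2}\subset\Omega_1$ and
$\overline{\Omega_1}\subset\Omega$. For small $\eta>0$ let $u_\eta$ be
$\eta$ plus the radial mollification of $u$ at scale $\eta$. The set
$\{w\in\overline{\Omega_1}:u_\eta\leq0\}$ is a compact subset of
$\{u<0\}$. Let $\chi$ be a smooth function equal to $1$ near this set
and compactly supported in $\{u<0\}$. Put $\tilde a=a_n$ on $E_n$, and
$\tilde a=0$ elsewhere.

Solve $\bar\partial v=\bar\partial(\tilde a\chi)$ in $\Omega_1$ by
\eqref{Ho} with $\varphi=2tu_\eta$. The right side of \eqref{Ho} is
bounded independently of $t$. The function $g=\tilde a\chi-v$ is
holomorphic. By the submean inequality, $|g|\leq e^{2t}$ in $\Omega_2$
for large $t$, and
$$|g(w)-a_n|\leq C_\eta e^{t(u_\eta(w)+\eta)}
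\quad\text{if } w\in R\cap E_n,\ u_\eta(w)\leq-\eta .$$
Hence, for $t\geq t(\eta)$,
$$\log^+\frac1{|g-a_n|+2e^{-2t}}\geq-t(u_\eta+2\eta)
\quad\text{on }R\cap E_n.$$
The logarithmic potential of a segment is continuous. So the integral of
$u$ over a vertical segment depends continuously on its position, and
$\int_J(u_\eta-u)\,dy\to0$ uniformly on $I$. Let $\eta\to0$ slowly as
$t\to\infty$. The integral of the left side above over any vertical
section of $R$ is then at least $(\delta_n-o(1))t$.

On the cylinder with coordinate $\log\xi$, place finitely many disjoint
small copies of $\Omega_2$, obtained by dilation and translation. Use
shifted horizontal rows, so that every arc $\Gamma$ crosses some copy of
$R$ from bottom to top. Transplant $g$ to each copy. Apply (W), with
$2t$ in place of $t$, to the union of the copies of $R$ in the
$\xi$-plane, and call the resulting polynomial $p_{2Ct}$. \qed

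\medskip
Suppose next that $\sum\delta_n=1$. Divide $[0,1)$ into consecutive
intervals of lengths $\delta_n$. For an integer $j$, let $n(j)$ be the
number of the interval containing the fractional part of $j\sqrt2$.
By equidistribution, the proportion of $j$ with $n(j)=n$ in a block of
consecutive integers tends to $\delta_n$ as its length grows, uniformly
in its position.

\medskip\noindent
{\bf Lemma 2.} {\em For positive integers $L,t$ there is a polynomial
$q_{L,t}$ with $|q_{L,t}(Z)|\leq C_L(2+2|Z|^L)^t$ such that
$|q_{L,t}-a_{n(j)}|\leq C_L2^{-t}$ on the component of
$\{|Z^L-1|\leq\frac14\}$ containing $e^{2\pi ij/L}$, for
$-L/2<j\leq L/2$. The constant $C_L$ does not depend on $t$.}
\medskip

{\em Proof.} Let $\tilde a=a_{n(j)}$ on the corresponding component of
$\{|Z^L-1|\leq\frac12\}$, and take Hermite's polynomial
$$q_{L,t}(Z)=\frac1{2\pi i}\int_{|\xi^L-1|=1/2}
\left(1-\frac{(Z^L-1)^t}{(\xi^L-1)^t}\right)
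\frac{\tilde a(\xi)\,d\xi}{\xi-Z}.$$
Cauchy's formula gives the second estimate. The first is immediate for
$|Z^L-1|\geq1$, and follows elsewhere from the maximum principle. \qed

\section{The construction}

Assume (I) and (II). Passing to a comparable function, we may suppose
that $\Phi^\gamma$ is convex on the whole line and that $\Phi(x)=0$ for
$x\leq0$. For $k\geq0$ put
$$t_k=2^k,\quad\Phi(x_k)=t_k,\quad\ell_k=x_{k+1}-x_k,\quad
N_k=\lceil16/\ell_k\rceil,\quad Z_k=ze^{-x_k}.$$
Convexity of $\Phi^\gamma$ gives
\begin{equation}\label{ell}
\ell_{k+1}\leq2^\gamma\ell_k\leq2\ell_k .
\end{equation}
By (I) the $\ell_k$ are bounded. So $x_k=O(k)$, and $N_k\ell_k\leq X$
for some $X$. Note that $\ell_{k+1}$ may be arbitrarily small compared
with $\ell_k$.

\medskip\noindent
{\bf Proposition.} {\em There are $\epsilon,\sigma,\ell_*\in(0,1)$ with
the following property. Let $F_k$ be polynomials such that, for large
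$k$,
\begin{equation}\label{data}
|F_k(Z)|\leq(2+|Z|^{N_k})^{\epsilon t_k}.
\end{equation}
Then there is an entire function $f$ with $\log M(e^x,f)=O(\Phi(x))$
such that, for large $k$ and all $x\in[x_k,x_{k+1}]$, the set
$$Y_x=\{\theta:|f(z)-F_k(Z_k)|\leq e^{-\epsilon t_k},\
z=e^{x+i\theta}\}$$
has these properties:

{\rm(i)} it contains at least $\sigma N_k$ disjoint arcs of length
$\sigma/N_k$;

{\rm(ii)} if $\ell_k\leq\ell_*$, there is an interval
$J_x\subset[-1,1]$ of length at least $\sigma$ such that
$|Y_x\cap J'|\geq\sigma|J'|$ for every interval $J'\subset J_x$ with
$|J'|\geq20/N_k$.}
\medskip

{\em Proof.} Fix $\rho\in(\frac12,1)$ smaller than the exponent in (I),
and define $\eta$ by $6\eta=\pi-\pi/(2\rho)$. Call $k$ {\em thin} if
$\ell_k\leq\ell_*$, and {\em thick} otherwise. We treat the two kinds of
annuli separately and then join the results.

\smallskip
{\em Thin annuli.} Here we use (II). Suppose that for large thin $k$ we
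are given polynomials $\tilde F_k$ with
\begin{equation}\label{thindata}
|\tilde F_k(Z)|\leq(2+|Z|^{N_k})^{t_k/40}.
\end{equation}
Since $N_k\ell_k\leq17$, we have $|\tilde F_k(Z_k)|\leq e^{t_k/2}$ for
$x\leq x_{k+1}$.

Choose an integer $A$ such that $b(\theta)=-A\log\cos(\theta/2)$
satisfies $b(\eta)\geq18$; then $A\geq1/\eta$. We shall take
$\ell_*\leq1/(4A)$, so that $N_k\geq64A$ for thin $k$. Introduce the
polynomials
$$\zeta_k=Z_k^{N_k}\Bigl(\frac{1+Z_k}2\Bigr)^A,\qquad
H_k=\sum_{j=t_k}^{2t_k}\binom{2t_k}{j}\zeta_k^j(1-\zeta_k)^{2t_k-j}.$$
The second factor of $\zeta_k$ tilts the curve $|\zeta_k|=1$, so that it
meets every circle of the $k$th annulus. By the binomial theorem,
$|H_k|+|1-H_k|\leq(1+2|\zeta_k|)^{2t_k}$. Moreover, the quantity
$|4\zeta_k(1-\zeta_k)|^{t_k}$ majorizes $|H_k|$ where
$\Re\zeta_k\leq\frac12$, and majorizes $|1-H_k|$ where
$\Re\zeta_k\geq\frac12$.

Put $g_k=0$ for small $k$. For large $k$ put $g_k=g_{k-1}$ if $k$ is
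thick, and
$$g_k=(1-H_k)\,g_{k-1}+H_k\tilde F_k(Z_k)\quad\text{if $k$ is thin}.$$
For thin $k$ the estimates above give
\begin{equation}\label{bigstep}
1+|g_k|\leq(1+|g_{k-1}|)\exp\bigl(5t_k(1+N_k(x-x_k)^+)\bigr)
\end{equation}
everywhere. If $|\zeta_k|\leq\frac1{20}$, then $|H_k|\leq e^{-3t_k/2}$,
so
\begin{equation}\label{smallstep}
|g_k-g_{k-1}|\leq e^{-t_k}(1+|g_{k-1}|)
\quad\text{if }x\leq x_k,\ |\zeta_k|\leq\tfrac1{20}.
\end{equation}
This applies whenever $x\leq x_{k-1}$, because $N_k\ell_{k-1}\geq8$.
Hence the $g_k$ converge to an entire function $g$.

For $x\leq x_{k+1}$ use \eqref{bigstep} for the indices up to $k+1$, and
\eqref{smallstep} for the others. By \eqref{ell}, and since $\gamma<1$,
$$\sum_{j\leq k}\frac{t_j}{\ell_j}(x_{k+1}-x_j)
\leq\sum_{j\leq k}2^j\sum_{i=j}^k2^{\gamma(i-j)}\leq Ct_k .$$
Thus there is $C_1\geq1$, depending only on $\gamma$, such that for all
$j$ and $k$
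\begin{equation}\label{growth}
|g_j|,\ |g|\leq e^{C_1t_k},\qquad x\leq x_{k+1}.
\end{equation}
Now fix $\omega=e^{-C_1-2}/8$ and $\ell_*=\omega/(5A)$.

Let $k$ be thin and $x\in[x_k,x_{k+1}]$. In the right half-plane the
derivative of $A\log(1+Z)$ with respect to $\log Z$ has modulus at most
$A$. Hence for $|\theta|\leq\eta$
\begin{equation}\label{modulus}
\bigl|\log|\zeta_j|-N_j(x-x_j)+b(\theta)\bigr|\leq\tfrac14,
\qquad j=k,\ k+1 .
\end{equation}
We have $|\zeta_k|\geq1$ at $\theta=0$, and $|\zeta_k|<1$ at
$\theta=\eta$. So there is an interval $J_x\subset[-\eta,\eta]$ of
length $\omega/(4A)\geq20/N_k$ on which
$\bigl|\log|\zeta_k|\bigr|\leq\omega/4$. On it, $\arg\zeta_k$ increases
with speed between $N_k/2$ and $2N_k$. Therefore every subinterval of
$J_x$ of length $20/N_k$ contains an arc of length $\omega/(4N_k)$ on
which $|\zeta_k-1|\leq\omega$. Call these arcs {\em good}.

On a good arc, \eqref{growth} gives
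$$|g_k-\tilde F_k(Z_k)|=|1-H_k|\,|g_{k-1}-\tilde F_k(Z_k)|
\leq2(8\omega)^{t_k}e^{C_1t_k}\leq e^{-t_k}.$$
Also, $N_k$ and $N_{k+1}$ are at least $8/\ell_k$, so by
\eqref{modulus}
$$\log|\zeta_{k+1}|\leq-N_{k+1}(x_{k+1}-x)-N_k(x-x_k)+1\leq-7 .$$
Thus \eqref{smallstep} applies to every later thin step, however thin
its annulus is. Since $|g_k|\leq1+e^{t_k/2}$ on the arc, summation
gives, for large $k$,
\begin{equation}\label{good}
|g-\tilde F_k(Z_k)|\leq2e^{-t_k}\quad\text{on good arcs}.
\end{equation}

\smallskip
{\em Thick annuli.} Here we use (I). It shows that
$$\Psi(x)=\Phi(x)+\rho\int_{-\infty}^x\sinh\rho(x-y)\,\Phi(y)\,dy$$
is comparable to $\Phi$. Also
$\Psi''=\Phi''+\rho^2\Psi\geq\rho^2\Psi$. Put $s=\ell_*/4$, and let
$d\in(0,s)$ be a small number to be chosen.

On $[-\pi,\pi]$ let $\psi_0(\theta)=\sin\bigl(\rho(|\theta|-6\eta)^+\bigr)$.
Put
$$\psi=\max\bigl(\psi_0,\ b_0\sinh((\theta-4\eta)/d)\bigr)
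\quad\text{on }[4\eta,7\eta],$$
and $\psi=\psi_0$ elsewhere. Here $b_0>0$ is so small that $\psi=\psi_0$
near $7\eta$. Then $\psi\geq0$ and $\psi''+\rho^2\psi\geq0$ on the
circle. So
$$V=\Psi(x-s)\psi(\theta)$$
is subharmonic in the $z$-plane. It vanishes for $|\theta|\leq4\eta$,
and $\Delta_wV\geq V/d^2$ for $4\eta<\theta<6\eta$.

Take a small $\tau\in(0,\frac16)$ and an integer $L\geq2/\tau$, and
require that $(4L+1)d\leq2\eta$. To each large thick $k$ attach the open
discs in the $w$-plane with radius $d$ and centers
$$x_k+j\tau d+i(4\eta+2\nu d),\qquad 0\leq j\leq\ell_k/(\tau d).$$
Here $\nu\equiv j\pmod L$, with $1\leq\nu\leq L$ for even $k$ and
$L<\nu\leq2L$ for odd $k$. For thick $k$ we have $\ell_{k-1}>2s$.
It follows that all these discs are disjoint, and that
$x_{k-1}\leq x-s\leq x_{k+1}$ on a disc $D$ attached to $k$. Writing
$V_D=\inf_DV$, we get $V_D\geq ct_k$ and $V\leq KV_D$ on $D$. The
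constant $K$ does not depend on $\tau$, $L$ or $d$, because $\psi$
varies on $D$ by a factor at most $\sinh3/\sinh1$.

Let $\Lambda(w)=\log|w|+(1-|w|^2)/2$ for $|w|<1$, and $\Lambda=0$
elsewhere. Then $\Lambda\leq0$ and $\Delta\Lambda\geq-2$ on the unit
disc, with no mass on its boundary. If $w_D$ is the center of $D$, the
function
$$U=V+\frac12\sum_DV_D\,\Lambda\Bigl(\frac{w-w_D}d\Bigr)$$
is therefore subharmonic. We have $U\geq V_D/2$ for
$d/2\leq|w-w_D|<d$. Fix $\tau$, depending only on $K$, so that
$U\leq-V_D$ for $|w-w_D|\leq3\tau d$. Then fix $L$ and $d$.

Suppose that $h_D$ is holomorphic in $D$ and $|h_D|\leq e^{t_k}$. Let
$\chi_D$ be translates of one smooth cutoff function, supported in $D$
and equal to $1$ for $|w-w_D|\leq d/2$. Solve
$\bar\partial v=\sum h_D\bar\partial\chi_D$ in the $z$-plane by
\eqref{Ho} with $\varphi=2MU$. The number of discs attached to each $k$
is bounded, so the right side of \eqref{Ho} is finite if the constant
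$M$ is large. The function $h=\sum\chi_Dh_D-v$ is entire. For large $M$,
the submean inequality on discs of radii $s$, $\eta$ and $\tau d$ in the
$w$-plane gives, respectively,
\begin{equation}\label{thick}
\begin{gathered}
\log M(e^x,h)=O(\Phi(x)),\qquad
h(z)=O(|z|)\quad\text{for }|\theta|\leq3\eta,\\
|h-h_D|\leq e^{-(C_1+1)t_k}\quad\text{for }|w-w_D|\leq2\tau d
\text{ and large }k.
\end{gathered}
\end{equation}
For the first estimate we used the shift by $s$. Within distance $s$ of
a point with abscissa $x$ we have $U\leq C\Psi(x)$, and only discs with
$t_k\leq2\Phi(x)$ occur.

For thick $k$, every circle with $x\in[x_k,x_{k+1}]$ meets one of the
discs $|w-w_D|\leq2\tau d$ attached to $k$ in an arc of length at least
$2\tau d$.

\smallskip
{\em Joining the two constructions.} If $\epsilon$ is small, we may take
$h_D=F_k(Z_k)$ in \eqref{thick}; call the resulting function $f_1$.
We may also take $h_D=z^2$; for the resulting $h$ put $G=z^2-h$. Then
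$|G|\leq e^{-(C_1+1)t_k}$ on the small discs. In the sector
$|\theta|\leq3\eta$ we have $G\sim z^2$, so $1/G$ and $f_1/G$ tend to
zero there.

Apply (W) in the variable $Z=Z_k$, on the set
$\{1\leq|Z|\leq e,\ |\arg Z|\leq\eta\}$. We obtain polynomials $P_k$ and
$Q_k$ that approximate $1/G$ and $f_1/G$ there within
$e^{-20\epsilon t_k}$, and are bounded by $(2+|Z|)^{C\epsilon t_k}$ in
the plane. The constant $C$ depends only on $\eta$. If $\epsilon$ is
small, the polynomials $\tilde F_k=P_kF_k-Q_k$ satisfy \eqref{thindata}
for large $k$. Construct $g$ from them, and put
$$f=f_1+Gg.$$

By \eqref{growth} and \eqref{thick}, $\log M(e^x,f)=O(\Phi(x))$. On the
arcs found in the thick annuli, the same estimates give
$|f-F_k(Z_k)|\leq2e^{-t_k}$. On a good arc in a thin annulus we have
$|F_k(Z_k)|\leq e^{18\epsilon t_k}$, so \eqref{good} gives
$$|f-F_k(Z_k)|=|G|\,\Bigl|g-\frac{F_k(Z_k)-f_1}G\Bigr|
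\leq2|z|^2\bigl(2e^{-t_k}+2e^{-2\epsilon t_k}\bigr)
\leq e^{-\epsilon t_k}$$
for large $k$. Since $N_k$ is bounded for thick $k$, properties (i) and
(ii) hold with a small $\sigma$. \qed

\medskip
We can now finish the proof of the theorem. We may assume that at least
two of the $\delta_n$ are positive. Otherwise make a second one
positive; any sequence with finitely many nonzero terms satisfies
{\bf B}, with $u=Ce^x\cos y$.

Suppose that {\bf B} holds. Take $p_t$ from Lemma 1, with the present
$X$ and $\sigma$, and apply the proposition to
$F_k(Z)=p_{\epsilon t_k}(Z^{N_k})$. The map $\xi=Z_k^{N_k}$ takes each
arc in (i) onto an arc $\Gamma$ of Lemma 1. Summing over these arcs, we
obtain for each $n$
\begin{equation}\label{final}
m(e^x,a_n,f)\geq(c\delta_n-o(1))\,\Phi(x),\qquad x\to\infty,
\end{equation}
where $c>0$ does not depend on $n$.

Suppose instead that $\Phi$ is rapid and $\sum\delta_n<\infty$. Then
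$\ell_k\to0$, and we may normalize the sum to be $1$. Choose integers
$L_k\to\infty$ so slowly that $L_k\ell_k\to0$ and
$\log^+C_{L_k}=o(t_k)$. The polynomials $F_k=q_{L_k,t}$ of Lemma 2, with
$t=\lfloor\epsilon t_k/4\rfloor$, satisfy \eqref{data} for large $k$.

For $x\in[x_k,x_{k+1}]$ we have $|F_k(Z_k)-a_{n(j)}|\leq e^{-ct_k}$ on
the arc of length $1/(4L_k)$ centered at $\theta=2\pi j/L_k$. The
interval $J_x$ contains $(\delta_n+o(1))|J_x|L_k/2\pi$ such arcs with
$n(j)=n$. Since $N_k/L_k\to\infty$, property (ii) shows that $Y_x$
covers a fraction at least $\sigma$ of each of them. So \eqref{final}
holds in this case too.

In both cases $f$ is not constant, because \eqref{final} holds for two
values with $\delta_n>0$. The first main theorem then gives
$T(e^x,f)\geq c\Phi(x)$, while $T(e^x,f)\leq\log M(e^x,f)\leq C\Phi(x)$.
Thus $f$ has growth $\Phi$, and $\delta(a_n,f)\geq c\delta_n$ for all
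$n$. The theorem is proved.

\end{document}
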